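# A short proof of the gap opening theorem for strictly ergodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Bochi and Damanik proved that every collapsed gap of a strictly ergodic Schrödinger operator can be opened by a continuous deformation of the sampling function. We give a short elementary proof. It builds an invariant line field for a perturbed operator by an explicit minimum formula, and joins such fields by taking a median. Their assumption that the base has a finite-dimensional factor is not needed. The same two lemmas also prove their companion theorem on SL(2,ℝ) cocycles.

## 1. Introduction

Throughout, $X$ is an infinite compact metric space and $f:X\to X$ is a strictly ergodic homeomorphism: it is minimal and has a unique invariant probability measure $\mu$. Thus $\mu$ has full support and no atoms, and Birkhoff averages of continuous functions converge uniformly. We write $C(X)=C(X,\mathbb R)$, with the supremum norm, and $\mathbb T=\mathbb R/\mathbb Z$.

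For $v\in C(X)$, the operators
$$(H_{v,x}\xi)(n)=\xi(n+1)+\xi(n-1)+v(f^nx)\,\xi(n)$$
on $\ell^2(\mathbb Z)$ have a common spectrum $\Sigma_v$ and an integrated density of states $N_v$. An *open gap with label $\ell$* is a bounded component of $\mathbb R\setminus\Sigma_v$ on which $N_v=\ell$.

Let $G$ be the group of all numbers $\int\phi\,d\mu$, where $\phi\in C(X)$ and
$$\psi(fx)-\psi(x)=\phi(x) \pmod 1\tag{1}$$
for some continuous $\psi:X\to\mathbb T$. By the Gap Labeling Theorem, all labels lie in $G\cap(0,1)$. We prove the following converse.

**Theorem 1.** *For every $v\in C(X)$ and $\ell\in G\cap(0,1)$ there is a continuous path $v_t\in C(X)$, $0\le t\le1$, with $v_0=v$, such that $\Sigma_{v_t}$ has an open gap with label $\ell$ for every $t>0$.*

### Previous work

Theorem 1 is the main theorem of Avila, Bochi and Damanik [ABD2, Theorem 1]. They assume in addition that $f$ has a non-periodic finite-dimensional factor, and they deduce that all gaps are open for generic $v$. Earlier they had proved generic Cantor spectrum over generalized skew-shifts [ABD1].

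Their proof occupies Sections 4–10 and Appendices C and D of [ABD2]. It uses:

- towers with controlled boundaries and return times;
- the generic vanishing of Lyapunov exponents away from uniform hyperbolicity [Bo, AB];
- a version of that result with parameters, proved through measurable cocycles;
- conjugation of two-parameter families to rotations;
- a projection from general cocycles back to Schrödinger cocycles.

Bochi and Navas [BN1, BN2] simplified and generalized one step, the passage from subexponential growth to rotations. Damanik and Li [DL] extended the theorem to Jacobi and CMV matrices, taking the cocycle theorem of [ABD2] as an input. Zhang [Zy] adapted the tower method to forced circle homeomorphisms. Both [DL] and [Zy] keep the finite-dimensionality assumption. I know of no earlier proof of Theorem 1 that avoids the scheme of [ABD2].

### What is new

The proof in §§2–3 uses none of the five ingredients above and needs no assumption on dimension. It rests on two short lemmas about increasing maps of the line, and it perturbs the potential directly. Section 4, which is not needed for Theorem 1, derives the cocycle theorem [ABD2, Theorem 3] from the same lemmas. The results of [ABD2] on conjugacy to rotations are bypassed, and we do not reprove them.

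Several ideas are borrowed. Formula (4) below is a nonlinear analogue of McShane's formula for Lipschitz extension [M]. It is also related to the construction of sub-actions in ergodic optimization; compare Bousch's two-sided Mañé lemma [Bou]. The change of frame by $\psi$ is standard and appears in [ABD2]. The linear drift caused by a strictly increasing rotation number is also the starting point of [Zy].

### Notation and standard facts

A *lift* is a continuous map $(x,y)\mapsto F_x(y)$ from $X\times\mathbb R$ to $\mathbb R$ such that each $F_x$ is strictly increasing and $F_x(y+1)=F_x(y)+1$. For $n\in\mathbb Z$, we write the $n$-th iterate of $(x,y)\mapsto(fx,F_x(y))$ as $(f^nx,F^n_x(y))$.

Put $e(\theta)=(\cos\pi\theta,\sin\pi\theta)$, and identify $\theta\in\mathbb T$ with the line spanned by $e(\theta)$. The transfer matrix
$$S(a)=\begin{pmatrix}0&1\\-1&a\end{pmatrix},\qquad a=E-v(f^nx),$$
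sends $(\xi(n-1),\xi(n))$ to $(\xi(n),\xi(n+1))$ when $H_{v,x}\xi=E\xi$. Its action on lines is induced by the map $T_a:\mathbb R\to\mathbb R$ defined by $T_a(\theta+1)=T_a(\theta)+1$ and
$$T_a(0)=\tfrac12,\qquad T_a(\theta)=1+\tfrac1\pi\arctan(a-\cot\pi\theta)\quad(0<\theta<1).\tag{2}$$
This map is jointly continuous in $(a,\theta)$.

For continuous $A:X\to\mathrm{SL}(2,\mathbb R)$, put $A^n(x)=A(f^{n-1}x)\cdots A(x)$. The cocycle $A$ is *uniformly hyperbolic* if there are $c>0$ and $\kappa>1$ with $\|A^n(x)\|\ge c\kappa^n$ for all $x$ and all $n\ge1$.

We use three classical facts, all of which are also background in [ABD2].

**(A)** The function $N_v:\mathbb R\to[0,1]$ is continuous, nondecreasing and onto. It is constant near $E$ if and only if $E\notin\Sigma_v$ [AS, DS2].

**(B)** For every lift $F$, the quotient $(F_x^n(y)-y)/n$ converges uniformly, as $n\to+\infty$, to a constant $\operatorname{rot}F$ [H, §5]. For $F_x=T_{E-v(x)}$ this constant is $N_v(E)$ [JM, DS1].

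**(C)** If $x\mapsto S(E-v(x))$ is uniformly hyperbolic, then $E\notin\Sigma_v$ [J, Zh].

The last assertion of (B) is Sturm oscillation theory, usually written $N=1-2\rho$. In the normalization (2), the integer part of $\theta$ counts the steps at which a solution keeps its sign.

Finally, suppose a cocycle $A$ preserves a continuous line field $\theta:X\to\mathbb T$. Call $\lambda=\int\log\|A(x)e(\theta(x))\|\,d\mu$ the *exponent* of the field. Then $\frac1n\log\|A^n(x)e(\theta(x))\|\to\lambda$ uniformly, since it is a Birkhoff average. A matrix in $\mathrm{SL}(2,\mathbb R)$ has the same norm as its inverse, so $\|A^n(x)\|\ge e^{n|\lambda|-o(n)}$ uniformly. This proves:

**(D)** A cocycle that preserves a continuous line field with nonzero exponent is uniformly hyperbolic.

## 2. Two lemmas on increasing maps

A *corridor* is a pair of lifts $Q\le P$ with $\operatorname{rot}Q<0<\operatorname{rot}P$. Fix one, and let $\mathcal A$ be the set of $u\in C(X)$ such that
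$$Q_x(u(x))\le u(fx)\le P_x(u(x))\qquad\text{for all }x\in X.$$
The set $\mathcal A$ is closed under adding integers. Since $P_x$ and $Q_x$ are increasing, it is also closed under taking the maximum or minimum of two functions.

**Lemma 2.** *For all $L,\delta>0$ there is a continuous path $r\mapsto h_r\in\mathcal A$, $r\in\mathbb R$, such that for every $r$*
$$h_{r+1}=h_r+1\qquad\text{and}\qquad\mu\{|h_r|\le L\}\le\delta.$$

*Proof.* By (B) there are $c,C>0$ such that
$$P^n_x(y)\ge y+cn-C,\qquad Q^{-n}_x(y)\ge y+cn-C\qquad(n\ge0).\tag{3}$$
Put $V^n_x=P^n_x$ for $n\ge0$ and $V_x^n=Q_x^n$ for $n\le0$. The sequence $n\mapsto V^n_x(y)$ tends to $+\infty$ in both directions. By (3), two of its visits to $[-L,L]$ on the same side of $n=0$ are at most $(2L+C)/c$ steps apart. So it visits $[-L,L]$ at most $J=2+2(2L+C)/c$ times, whatever $x$ and $y$ are.

Choose a nonempty open set $U\ne X$ with $J\mu(U)\le\delta$. Let $g(x)=1/\operatorname{dist}(x,X\setminus U)$, so that $g=+\infty$ off $U$. With the convention that lifts fix $+\infty$, define
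$$h_r(x)=\min_{n\in\mathbb Z}h_{r,n}(x),\qquad h_{r,n}(x)=V^n_{f^{-n}x}\big(r+g(f^{-n}x)\big).\tag{4}$$

Each $h_{r,n}(x)$ is a continuous function of $(r,x)$ with values in $(-\infty,+\infty]$, and it is at least $r+c|n|-C$. Every orbit meets $U$, so at each point some term is finite. Locally, therefore, (4) is a minimum of finitely many terms, and it is finite and continuous in $(r,x)$. Clearly $h_{r+1}=h_r+1$.

The value $h_{r,n+1}(fx)$ equals $P_x(h_{r,n}(x))$ if $n\ge0$, and $Q_x(h_{r,n}(x))$ if $n<0$. In both cases
$$Q_x(h_{r,n}(x))\le h_{r,n+1}(fx)\le P_x(h_{r,n}(x)).$$
Taking the minimum over $n$ gives $h_r\in\mathcal A$.

Finally, by invariance of $\mu$,
$$\mu\{|h_r|\le L\}\le\sum_n\mu\{|h_{r,n}|\le L\}=\int_U\#\{n:|V_x^n(r+g(x))|\le L\}\,d\mu(x)\le J\mu(U)\le\delta.\qquad∎$$

Let $Z=\{(x,y,y'):Q_x(y)\le y'\le P_x(y)\}$. Given a bounded continuous function $\Lambda:Z\to\mathbb R$, put
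$$\lambda(u)=\int\Lambda\big(x,u(x),u(fx)\big)\,d\mu(x)\qquad(u\in\mathcal A).$$

**Lemma 3.** *If $u_-\le u_+$ belong to $\mathcal A$ and $\lambda(u_\pm)>0$, then they are joined by a continuous path in $\mathcal A$ along which $\lambda>0$.*

*Proof.* For $u\in\mathcal A$ write
$$\Lambda^n_u(x)=\sum_{j=0}^{n-1}\Lambda\big(f^jx,u(f^jx),u(f^{j+1}x)\big).$$
By unique ergodicity, we can fix $n$ such that $\Lambda^n_{u_-}\ge1$ and $\Lambda^n_{u_+}\ge1$ everywhere. Let $B$ bound $|P_x(y)-y|$ and $|Q_x(y)-y|$. Then $|u\circ f-u|\le B$ for every $u\in\mathcal A$.

Let $M=\sup|\Lambda|$. Apply Lemma 2 with
$$L=\max(\|u_-\|,\|u_+\|)+nB,\qquad \delta<\frac1{1+nM},$$
and set
$$p_r=\max\big(u_-,\min(h_r,u_+)\big)\in\mathcal A .$$
Since $h_{r+1}=h_r+1$, this path equals $u_-$ for very negative $r$ and $u_+$ for very positive $r$.

If $h_r(x)>L$, then $p_r=u_+$ at all the points $x,fx,\dots,f^nx$. If $h_r(x)<-L$, then $p_r=u_-$ at all these points. In both cases $\Lambda^n_{p_r}(x)\ge1$. The remaining $x$ form a set of measure at most $\delta$, on which $\Lambda^n_{p_r}\ge-nM$. Hence
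$$n\lambda(p_r)=\int\Lambda^n_{p_r}\,d\mu\ge1-\delta(1+nM)>0.\qquad∎$$

## 3. Proof of Theorem 1

If the gap with label $\ell$ is already open, take the constant path. Otherwise, by (A), there is $E$ such that
$$N_v(E-b)<\ell<N_v(E+b)\qquad\text{for all }b>0.\tag{5}$$
This energy stays fixed. We will construct small perturbations of $v$ whose cocycles at $E$ preserve a line field with nonzero exponent.

### Step 1. A collapsed gap gives arbitrarily thin corridors

Choose $\phi,\psi$ as in (1) with $\int\phi\,d\mu=\ell$. The displacement $\tau(a,\theta)=T_a(\theta)-\theta$ is well defined for $\theta\in\mathbb T$. For $b,y\in\mathbb R$ put
$$\Phi_x(b,y)=y-\phi(x)+\tau\big(E-v(x)+b,\ \psi(x)+y\big).$$
This describes the action of the transfer matrix when angles are measured from $\psi$. Indeed, by (1),
$$S(E-v(x)+b)\ \text{ maps the line }\ \psi(x)+y\ \text{ to the line }\ \psi(fx)+\Phi_x(b,y).\tag{6}$$

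For $w\in C(X)$, let $\Phi[w]$ be the lift $(x,y)\mapsto\Phi_x(w(x),y)$. Suppose $y_n=\Phi[w]^n_x(y)$, and let $\theta_0\in\mathbb R$ represent $\psi(x)$. Then $\theta_0+y_n+\sum_{j=0}^{n-1}\phi(f^jx)$ is an orbit of the lift $T_{E-v+w}$. So (B) gives
$$\operatorname{rot}\Phi[w]=N_{v-w}(E)-\ell.\tag{7}$$

Changing the potential has no effect at a site where the solution vanishes. We therefore damp the perturbation there, using
$$\chi(x,y)=\sin^2\pi(\psi(x)+y).$$
Formula (2) shows the following.

1. If $\chi(x,y)>0$, then $\Phi_x(b,y)$ is strictly increasing in $b$.
2. If $\chi(x,y)=0$, then $y'=\Phi_x(b,y)$ does not depend on $b$, and $\chi(fx,y')=1$.

For $0<\varepsilon\le1$ define
$$P_x(y)=\Phi_x\big(\varepsilon\chi(x,y),y\big),\qquad Q_x(y)=\Phi_x\big(-\varepsilon\chi(x,y),y\big).$$
These are lifts, because $\pm\varepsilon\sin^2\pi\theta-\cot\pi\theta$ has derivative $\pi(\sin^{-2}\pi\theta\pm\varepsilon\sin2\pi\theta)>0$ on $(0,1)$.

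We have $P\ge\Phi[0]$. By properties 1 and 2, the inequality is strict in at least one of any two consecutive steps. Thus $P^2_x(y)>\Phi[0]^2_x(y)$ everywhere. By compactness of $X\times\mathbb T$, there is a constant $b>0$ with $P^2\ge\Phi[b]^2$. Now (7) and (5) give
$$\operatorname{rot}P\ge N_v(E+b)-\ell>0.$$
In the same way $\operatorname{rot}Q<0$. So $(Q,P)$ is a corridor. Denote its sets $\mathcal A$ and $Z$ by $\mathcal A_\varepsilon$ and $Z_\varepsilon$. They increase with $\varepsilon$.

### Step 2. Each $u\in\mathcal A_1$ determines a potential

Let $(x,y,y')\in Z_1$. By the intermediate value theorem, there is $b$ with
$$y'=\Phi_x(b,y),\qquad|b|\le\chi(x,y).\tag{8}$$
It is unique: use property 1 if $\chi(x,y)>0$, and note that $b=0$ otherwise. The resulting function $b=W(x,y,y')$ is bounded, and its graph is closed by (8). Hence $W$ is continuous. The set $Z_\varepsilon$ is exactly the part of $Z_1$ where $|W|\le\varepsilon\chi$.

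For $u\in\mathcal A_1$ put $w_u(x)=W(x,u(x),u(fx))$. Then $u\mapsto w_u$ is a continuous map $\mathcal A_1\to C(X)$, and
$$u(fx)=\Phi_x(w_u(x),u(x)),\qquad \|w_u\|\le\varepsilon\ \text{ if }u\in\mathcal A_\varepsilon.\tag{9}$$

By (9), the lift $\Phi[w_u]$ has bounded orbits, so (7) gives $N_{v-w_u}(E)=\ell$. By (6), the cocycle $S(E-v+w_u)$ preserves the line field $\psi+u$. The exponent of this field is the number $\lambda(u)$ associated with the bounded continuous function
$$\Lambda(x,y,y')=\log\big\|S\big(E-v(x)+W(x,y,y')\big)\,e(\psi(x)+y)\big\|.$$
Since $0<\ell<1$, facts (D) and (C) yield
$$\lambda(u)\ne0\quad\Longrightarrow\quad E\text{ lies in an open gap of }\Sigma_{v-w_u}\text{ with label }\ell.\tag{10}$$
Adding an integer to $u$ changes neither $w_u$ nor $\lambda(u)$.

### Step 3. Every $\mathcal A_\varepsilon$ contains an element with $\lambda\neq0$

Fix $x_0\in X$. In Lemma 2, the map $r\mapsto h_r(x_0)$ is onto $\mathbb R$. So there is $u\in\mathcal A_{\varepsilon/2}$ whose line field $\theta=\psi+u$ satisfies $\theta(x_0)=\frac14$. Write $a=E-v+w_u$. We change the exponent by slightly rescaling the slope of this field.

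Take a continuous function $\beta\ge0$, not identically zero, whose closed support lies in the open set $\{x:\theta(x)\ne0,\frac12\}$. Put
$$K=\operatorname{supp}\beta\cup f^{-1}(\operatorname{supp}\beta).$$
Since $\theta(x)=0$ implies $\theta(fx)=\frac12$, we have $\theta\ne0$ on the compact set $K$.

For small $s$, let $k=e^{s\beta}$ and $D=\operatorname{diag}(1,k)$. Define
$$a_s=(k\circ f)\,a+\Big(\frac1k-k\circ f\Big)\cot\pi\theta\quad\text{on }\{\theta\ne0\},\qquad a_s=a\quad\text{on }X\setminus K.$$
These two open sets cover $X$, and the definitions agree on their intersection. So $a_s$ is continuous, and $a_s\to a$ uniformly as $s\to0$. We have
$$S(a_s(x))\,D(x)\,e(\theta(x))=k(x)\,D(fx)\,S(a(x))\,e(\theta(x)).\tag{11}$$
Indeed, if $e(\theta(x))=(p,q)$, both sides equal $k(x)\big(q,\ k(fx)(a(x)q-p)\big)$.

By (11), $S(a_s)$ preserves the line field spanned by $D\,e(\theta)$. Write this field as $\psi+u_s$, where $u_s\in C(X)$ equals $u$ off $K$ and tends uniformly to $u$ as $s\to0$. Put $w_s=a_s-E+v$. We check the two conditions in (8).

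- By (6), $u_s(fx)-\Phi_x(w_s(x),u_s(x))$ is an integer. It tends uniformly to $0$, so it vanishes for small $s$.
- We have $|w_s(x)|\le\varepsilon\chi(x,u_s(x))$ for small $s$. Off $K$ nothing has changed. On $K$, the inequality holds at $s=0$ with $\varepsilon/2$ in place of $\varepsilon$, and $\chi(x,u(x))$ is bounded away from zero.

Thus $u_s\in\mathcal A_\varepsilon$ and $w_{u_s}=w_s$ for small $s$.

Take logarithms of norms in (11) and integrate. The term $\int\log\|D\,e(\theta)\|\,d\mu$ appears on both sides, by invariance of $\mu$. What remains is
$$\lambda(u_s)=\lambda(u)+s\int\beta\,d\mu .$$
Since $\int\beta\,d\mu>0$, some small $s$ gives $\lambda(u_s)\ne0$.

### Step 4. The path

By Step 3, choose $u_j\in\mathcal A_{1/j}$ with $\lambda(u_j)\ne0$, for $j=1,2,\dots$. Pass to a subsequence on which $\lambda(u_j)$ has constant sign, and relabel. We still have $u_j\in\mathcal A_{1/j}$, since these sets are nested. By adding integers, arrange that $u_1\le u_2\le\cdots$.

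Lemma 3, applied to $\Lambda$ or to $-\Lambda$, joins $u_j$ to $u_{j+1}$ inside $\mathcal A_{1/j}$ by a path along which $\lambda\ne0$. Concatenate these paths into a continuous path $u(t)$, $0<t\le1$, with $u(1/j)=u_j$. Set
$$v_0=v,\qquad v_t=v-w_{u(t)}\quad(0<t\le1).$$

This path is continuous on $(0,1]$ by Step 2. It is continuous at $0$ because (9) gives $\|v_t-v\|\le1/j$ for $t\le1/j$. By (10), $\Sigma_{v_t}$ has an open gap with label $\ell$ for every $t>0$. This proves Theorem 1. ∎

## 4. The cocycle version

Let $A:X\to\mathrm{SL}(2,\mathbb R)$ be continuous and homotopic to a constant. Then there is a lift $\hat A$ such that $A(x)e(\theta)$ is a positive multiple of $e(\hat A_x(\theta))$. The fibered rotation number is $\rho(A)=\frac12\operatorname{rot}\hat A$. The condition $2\rho(A)\in G$ does not depend on the choice of lift.

The next statement is [ABD2, Theorem 3], again without the finite-dimensionality assumption.

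**Theorem 4.** *If $2\rho(A)\in G$, there is a continuous path of cocycles $A_t$, $0\le t\le1$, with $A_0=A$ and with $A_t$ uniformly hyperbolic for every $t>0$.*

We need the known fact that a locked rotation number forces uniform hyperbolicity. For completeness we prove it. The argument is that of [ABD2, Appendix C], written in coordinates.

**Lemma 5.** *If $\operatorname{rot}(\hat A-\varepsilon)=\operatorname{rot}(\hat A+\varepsilon)$ for some $0<\varepsilon<\frac12$, then $A$ is uniformly hyperbolic.*

*Proof.* Put $P=\hat A+\varepsilon$ and $Q=\hat A-\varepsilon$. We claim that for all $x$ and $n\ge1$ there is $\theta$ with $P^n_x(\theta)-Q_x^n(\theta)\le1$.

Otherwise, for some $n$, we have $P^n_x\ge Q^n_x+1$ for all $x$ in a nonempty open set. By minimality, there is $m$ such that every orbit enters this set within $m$ steps. Then $P^{m+n}\ge Q^{m+n}+1$ everywhere. This gives $\operatorname{rot}P>\operatorname{rot}Q$, a contradiction.

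Fix $x$, $n\ge3$ and such a $\theta$. Put
$$\theta_j=\hat A^j_x(\theta),\quad \alpha_j^+=P_x^j(\theta)-\theta_j,\quad\alpha_j^-=\theta_j-Q^j_x(\theta),\quad m_j=\|A(f^jx)e(\theta_j)\|.$$
For $1\le j<n$ we have $\alpha^\pm_j\ge\varepsilon$. We also have $\alpha_j^++\alpha^-_j<1$, because a separation of at least $1$ would exceed $1$ at all later times. Hence
$$d_j:=\cot\pi\alpha_j^++\cot\pi\alpha_j^-\in(0,\,2\cot\pi\varepsilon].$$

In the orthonormal frames $(e(\theta_j),e(\theta_j+\frac12))$, the matrix $A(f^jx)$ is upper triangular with diagonal entries $m_j,1/m_j$. So it multiplies differences of cotangents by $m_j^2$. Since $\cot'\le-1$, for $1\le j\le n-2$ we get
$$m_j^2d_j=\cot\pi(\alpha^+_{j+1}-\varepsilon)+\cot\pi(\alpha_{j+1}^--\varepsilon)\ge d_{j+1}+2\pi\varepsilon\ge\max(\kappa d_{j+1},2\pi\varepsilon),$$
where $\kappa=1+\pi\varepsilon\tan\pi\varepsilon>1$. Therefore
$$(m_1\cdots m_{n-2})^2d_1\ge2\pi\varepsilon\,\kappa^{n-3}.$$
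The number $d_1$ is uniformly bounded above, and $m_0,m_{n-1}$ are uniformly bounded away from zero. So $\|A^n(x)\|\ge m_0\cdots m_{n-1}\ge c\kappa^{n/2}$, with $c>0$ independent of $x$ and $n$. ∎

*Proof of Theorem 4.* Let $R_b$ be the rotation by the angle $\pi b$. The cocycle $R_bA$ has lift $\hat A+b$, whose rotation number is nondecreasing in $b$. If $\operatorname{rot}(\hat A+b)=\operatorname{rot}\hat A$ for some $b\ne0$, then $A_t=R_{tb/2}A$ works by Lemma 5. Assume there is no such $b$.

Choose $\phi,\psi$ as in (1) with $\int\phi\,d\mu=\operatorname{rot}\hat A$. Put
$$\tau_x(\theta)=\hat A_x(\theta)-\theta,\qquad F_x(y)=y-\phi(x)+\tau_x(\psi(x)+y).$$
As in (7), $\operatorname{rot}(F+b)=\operatorname{rot}(\hat A+b)-\operatorname{rot}\hat A$. So $(F-\varepsilon,F+\varepsilon)$ is a corridor for every $\varepsilon>0$. Denote its set $\mathcal A$ by $\mathcal A_\varepsilon$, and define $\lambda$ using
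$$\Lambda(x,y,y')=\log\|A(x)e(\psi(x)+y)\|.$$

For $u\in\mathcal A_\varepsilon$ and $|s|\le\varepsilon$, put $\theta=\psi+u$ and
$$A_{u,s}(x)=R_{u(fx)-F_x(u(x))}\;A(x)\;R_{\theta(x)}\operatorname{diag}(e^s,e^{-s})R_{\theta(x)}^{-1}.$$
This is well defined because $R_{\theta+1}=-R_\theta$. It depends continuously on $(u,s)$ and lies within $O(\varepsilon)$ of $A$ as $\varepsilon\to0$. It preserves the line field $\theta$, with exponent $\lambda(u)+s$.

By Lemma 2, choose $u_j\in\mathcal A_{1/j}$. As in Step 4, arrange that $u_j\le u_{j+1}$ and that $\sigma\lambda(u_j)\ge0$ for a fixed sign $\sigma=\pm1$.

Keeping $s=\sigma/j$, move $u$ from $u_j$ to $u_{j+1}$ inside $\mathcal A_{1/j}$, using Lemma 3 for the function $\sigma\Lambda+1/j$. Then keep $u=u_{j+1}$ and move $s$ linearly to $\sigma/(j+1)$. Throughout, $\sigma(\lambda(u)+s)>0$, so $A_{u,s}$ is uniformly hyperbolic by (D). It stays within $O(1/j)$ of $A$. Concatenating these paths, with the $j$-th one on $[1/(j+1),1/j]$, proves the theorem. ∎
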